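\documentclass{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\def\C{\mathbb C}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\Res}{\operatorname{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\btheta}{{\boldsymbol\theta}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title{Trivial monodromy and the growth of affine coordinates in the Sato Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a theorem of Paley--Wiener type for Sato's correspondence. For every Gelfand--Dickey hierarchy, the affine coordinates of a Lax operator have Gevrey order $s<1$ if and only if all its eigenfunctions are meromorphic functions of finite order. The new direction, from trivial monodromy to Gevrey estimates, is a converse to theorems of Domrin. It parametrizes all monodromy-free operators of finite order and gives existence theorems for the holomorphic Cauchy problem. For the KdV hierarchy we show that $1/(1-s)=\max\{1,\rho/2\}$, where $\rho$ is the order of the tau function, unless the poles of the potential crowd along curves. We also show that this exception occurs.

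In addition, we find the initial data attached to the $R$-matrices of two-dimensional Frobenius manifolds.
\end{abstract}

\section{Introduction}
A solution of the Korteweg--de Vries (KdV) hierarchy can be specified by its initial data or by a point of the Sato Grassmannian. The passage from one to the other is a nonlinear analogue of the Laplace transform.

Fix $r\geq2$, write $\p=\p_x$, and consider an operator
\be\label{L}
L=\p^r+u_2(x)\,\p^{r-2}+\dots+u_r(x)
\ee
with coefficients holomorphic at $x=0$. It is the initial datum for the flows
\be\label{flow}
\p_tL=\big[(L^{n/r})_+,L\big]
\ee
of the Gelfand--Dickey hierarchy. For $r=2$ we write $L=\p^2+2u$; the flow $n=3$ is then the KdV equation $u_t=3uu_x+\frac14u_{xxx}$. Sato \cite{Sato} attaches to $L$ a subspace
\be\label{W}
W=\Span_\C\Big\{\lambda^l+\sum_{k\geq0}A_{k,l}\,\lambda^{-k-1}\Big\}_{l\geq0},\qquad\lambda^rW\subset W .
\ee
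It is unique if we require $1\in W$, and we then denote it by $W_L$. The numbers $A_{k,l}$ are the \emph{affine coordinates}. Those with $1\leq l<r$ are free parameters for $W_L$.

The best known example is $u=x$, which gives the Witten--Kontsevich tau function \cite{Witten,Kontsevich,KS}. Balogh and Yang \cite{BY} identified the coefficients in Zhou's formula \cite{Zhou} for this function with affine coordinates. These grow like $(k+l)!^{1/3}$.

\paragraph{The question of Balogh and Yang \cite[Sect.\,6]{BY}.}
How are the affine coordinates related to general analytic initial data?

\medskip
The algebraic side of this question is well understood; see \cite{DYZ}. We study the analytic side. Say that $W$ is of \emph{Gevrey class} $s\geq0$ if
\be\label{gev}
|A_{k,l}|\leq C^{k+l+1}(k+l)!^{\,s}\qquad\text{for all }k,l\geq0 .
\ee
Class $0$ corresponds to the convergent Baker functions of Segal and Wilson \cite{SW}. Let $s(L)$ be the infimum of the classes of $W_L$. It lies in $[0,1]$ (Prop.\,\ref{nec}), and we put
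\be
\sigma(L):=\frac1{1-s(L)}\in[1,\infty].
\ee

The role of Gevrey classes was discovered by Domrin \cite{D1,D2}, who works with first order systems and their formal scattering data. He proved that the $n$-th flow has a local holomorphic solution exactly when the data are of class $1/n$. He also proved that data of class $s<1$ give potentials which are meromorphic on $\C$ and have trivial monodromy. In \cite{D3} he showed that the tau function is then entire in $x$, and discussed its order.

Call $L$ a \emph{Picard operator} if for every $E\in\C$ all solutions of $Ly=Ey$ extend meromorphically to $\C$. Such operators have been classified under special assumptions on the coefficients. For $r=2$ these include rational potentials vanishing at infinity \cite{AMM,DG}, rational potentials of quadratic growth \cite{Obl}, and elliptic potentials \cite{GW}. We assume only finite order of growth. For a Picard operator let $\omega(L)$ be the maximum of $1$ and the Nevanlinna orders of the solutions of $Ly=0$. For any other operator put $\omega(L)=\infty$.

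\begin{theorem}\label{main}
Every operator \eqref{L} satisfies
\be\label{mainineq}
\sigma(L)\leq\omega(L)\leq2\,\sigma(L).
\ee
In particular, $L\mapsto W_L$ is a bijection between the Picard operators \eqref{L} with $\omega(L)<\infty$ and the points \eqref{W} which contain $1$ and are of some Gevrey class $s<1$.
\end{theorem}

For $r=2$ we can say more. At each pole $a$ of a Picard potential,
\be\label{pole}
2u=-\frac{\nu_a(\nu_a+1)}{(x-a)^2}+O(1)
\ee
with a positive integer $\nu_a$ \cite[Prop.\,3.3]{DG}. Hence $u=(\log\tau)''$ for an entire function $\tau$, whose zeros have multiplicities $\nu_a(\nu_a+1)/2$. We normalize $\tau(0)=1$ and denote by $\rho$ the maximum of $1$ and the order of $\tau$. The crowding of poles along curves is measured by
\be
P(R):=\sup_\gamma\sum_{a\in\gamma}\nu_a,\qquad\ell:=\limsup_{R\to\infty}\frac{\log^+P(R)}{\log R},
\ee
where $\gamma$ runs over the curves of length at most $R$ in the disc $|x|\leq R$. Clearly $\ell\leq\rho$. For an elliptic potential, $\rho=2$ and $\ell=1$.

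\begin{theorem}\label{kdv}
Every Picard operator $L=\p^2+2u$ satisfies
\be\label{kdvineq}
\max\{1,\rho/2\}\leq\sigma(L)\leq\max\{1,\rho/2,\ell\}.
\ee
In particular $\sigma\leq\rho\leq2\sigma$. Every pair $(\sigma,\rho)$ with $1<\sigma\leq\rho\leq2\sigma<\infty$ occurs.
\end{theorem}

Kovalevskaya showed that the heat equation has a local holomorphic solution only for entire initial data of order at most $2$. The next theorem is a nonlinear counterpart, stated in terms of the initial data alone.

\begin{theorem}\label{cauchy}
Let $n\geq2$ be prime to $r$, and consider the Cauchy problem for \eqref{flow} with initial datum $L$.
\begin{itemize}
\item[(i)] If $\omega(L)<\frac n{n-1}$, it has a solution meromorphic on $\C^2$. If $\omega(L)>\frac{2n}{n-1}$, it has no holomorphic solution near the origin.
\item[(ii)] Let $r=2$ and let $L$ be a Picard operator with $\ell<\frac n{n-1}$. There is a solution meromorphic on $\C^2$ if $\rho<\frac{2n}{n-1}$, and no holomorphic solution near the origin if $\rho>\frac{2n}{n-1}$.
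\item[(iii)] For the KdV equation and each $\rho\in(\frac32,3]$ there are two Picard potentials with this value of $\rho$, of which exactly one admits a local holomorphic solution.
\end{itemize}
\end{theorem}

\begin{remark}
The lower bounds for $\sigma$ in \eqref{mainineq} and \eqref{kdvineq} are quantitative forms of Domrin's results, and Props.\,\ref{suff} and \ref{nec} are his solvability criterion in Sato's setting. We include short proofs because the settings differ. The main content of this paper is the upper bounds for $\sigma$, and the examples showing that $\ell$ cannot be omitted.
\end{remark}

Sect.\,\ref{s2} fixes notation, and Sect.\,\ref{s3} estimates the Schur expansion of the tau function. In Sect.\,\ref{s4} we bound the affine coordinates of a Picard operator and prove Thm.\,\ref{main}. Thms.\,\ref{kdv} and \ref{cauchy} are proved in Sect.\,\ref{s5}. Sect.\,\ref{s6} answers a second question of \cite{BY}, about Frobenius manifolds. Sect.\,\ref{s7} says what remains open. The letters $C$ and $c$ denote positive constants which may change from line to line.

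\section{Sato Grassmannian for the Gelfand--Dickey hierarchy and Gevrey classes}\label{s2}
We use the following standard facts \cite{Sato,SW}, with the conventions of \cite{BY}. A point \eqref{W} has a unique formal Baker function
\be
\psi(x,\lambda)=e^{x\lambda}\sum_{k\geq0}w_k(x)\lambda^{-k},\qquad w_0=1,
\ee
whose Taylor coefficients in $x$ lie in $W$. There is a unique operator \eqref{L} over $\C[[x]]$ with $L\psi=\lambda^r\psi$. Two points give the same $L$ exactly when they differ by a factor $1+O(\lambda^{-1})$. The point $W_L$ is generated over $\C[\lambda^r]$ by
\be\label{m}
m_l(\lambda):=\frac{\p^l\psi}{\psi}\Big|_{x=0},\qquad0\leq l<r .
\ee
The coefficients of $m_l$ are differential polynomials in the $u_j$, evaluated at $0$.

For a partition $\mu=(k_1,\dots,k_d\,|\,l_1,\dots,l_d)$ in Frobenius notation, put $A_\mu=(-1)^{l_1+\dots+l_d}\det(A_{k_i,l_j})$. The tau function is
\be\label{tau}
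\tau_W(\btheta)=\sum_\mu A_\mu\,s_\mu(\btheta),
\ee
where $\theta_1=-x$ and $-\theta_n$ is the time of \eqref{flow}. The coefficients of the evolved operator are polynomials in the derivatives of $\log\tau_W$. Write $\tau(x)=\tau_W(-x,0,0,\dots)$. Sato's formula for $\psi$ reads
\be\label{sato}
\tau(x)\,w_k(x)=\sum_\mu A_\mu\,s_{\mu/(k)}(-x,0,0,\dots).
\ee
For $r=2$ we have $u=(\log\tau)''$. This determines $\tau$ up to a factor $e^{ax}$, which does not affect $\rho$.

A Laurent series $\sum a_k\lambda^{-k}$ is of class $s$ if $|a_k|\leq C^{k+1}k!^s$ for $k\geq0$. These series form a field.

\begin{lemma}\label{gen}
Let $W$ be generated over $\C[\lambda^r]$ by series $f_l=\lambda^l(1+O(\lambda^{-1}))$, $0\leq l<r$. Then $W$ is of class $s$ if and only if all the $f_l$ are.
\end{lemma}
\begin{proof}
Each $f_l$ is a finite combination of the basis vectors in \eqref{W}, which gives one implication. For the other, a triangular change lets us assume $f_l=\lambda^l+O(\lambda^{-1})$. Arrange the coefficients of the $f_l$ in $r\times r$ blocks $G_0=I,G_1,G_2,\dots$, and let $\sum U_kz^k=(\sum G_kz^k)^{-1}$. The $r\times r$ blocks of affine coordinates are
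\be
Z_{k,l}=-\sum_{j=0}^kG_j\,U_{k+l+1-j}.
\ee
This is \cite[Lemma 2.2]{BY}; its proof, by Gauss elimination, does not depend on $r$. The bound $\|G_k\|\leq C^{k+1}k!^{rs}$ passes to $U_k$. Hence $\|Z_{k,l}\|\leq C^{k+l+1}(k+l)!^{rs}$, which is \eqref{gev}.
\end{proof}

\section{Sato's tau function at a Gevrey point}\label{s3}
Let $d(\mu)$ be the number $d$ in the Frobenius notation of $\mu$. Removing the Durfee square gives
\[
\sum_{d(\mu)=d}2^{-|\mu|}=2^{-d^2}\prod_{i=1}^d(1-2^{-i})^{-2}\leq12\cdot2^{-d^2}.
\]
Therefore
\be\label{durfee}
\sum_\mu d(\mu)!^2\,e^{Nd(\mu)}\,2^{-|\mu|}\leq e^{CN^2},\qquad N\geq1 .
\ee

\begin{proposition}\label{forward}
Let $W$ be of class $s<1$, and put $\sigma=1/(1-s)$. Then $\tau$ is entire of order at most $2\sigma$. So is $\tau y$, for every $E$ and every solution of $Ly=Ey$.
\end{proposition}
\begin{proof}
Let $f^\mu$ be the number of standard tableaux of shape $\mu$, and consider the majorant
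\[
T(x)=\sum_\mu|A_\mu|\,f^\mu\,\frac{x^{|\mu|}}{|\mu|!}.
\]
Let $R\geq1$. From \eqref{gev} and $(k+l)!\leq2^{k+l}k!\,l!$ we get
\[
|A_{k,l}|\leq e^N\,k!\,l!\,(2R)^{-k-l-1},\qquad N=CR^\sigma .
\]
Giambelli's formula \cite{Mac} gives $f^\mu/|\mu|!=\det\big(1/(k_i!\,l_j!\,(k_i+l_j+1))\big)$. Expanding both determinants and using \eqref{durfee}, we find $T(R)\leq\exp(CR^{2\sigma})$.

Since $f^{\mu/(k)}\leq f^\mu$, the series \eqref{sato} is majorized by $T^{(k)}$. By Cauchy's inequality,
\be\label{tw}
|\tau(x)w_k(x)|\leq k!\,(2R)^{-k}\,T(3R),\qquad|x|\leq R .
\ee

For $0\leq j<r$ put $f_j^*=\lambda^j-\sum_lA_{j,l}\lambda^{-l-1}$. Then $\Res(f_j^*f)=0$ for all $f\in W$, where $\Res$ is the coefficient of $\lambda^{-1}$. Expand $f_j^*/(\lambda^r-E)=\sum_{i\geq0}g_i\lambda^{-i-1}$, a series of class $s$, and define
\[
y_j:=\Res\frac{\psi(x,\lambda)f_j^*(\lambda)}{\lambda^r-E}=\sum_{k,i\geq0}w_k(x)\,g_i\,\frac{x^{k+i}}{(k+i)!}.
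\]
We have $(L-E)y_j=\Res(\psi f_j^*)=0$. Also $y_j$ vanishes at $0$ to order exactly $r-1-j$, so the $y_j$ form a basis of solutions. By \eqref{tw}, for $|x|\leq R$,
\[
|\tau y_j|\leq2\,T(3R)\sum_i\frac{|g_i|R^i}{i!}\leq\exp(CR^{2\sigma}).\qedhere
\]
\end{proof}

\begin{proposition}\label{suff}
Let $n\geq2$. If $W_L$ is of class $1/n$, then \eqref{flow} has a holomorphic solution near the origin. If $s(L)<1/n$, this solution is meromorphic on $\C^2$.
\end{proposition}
\begin{proof}
We have $|A_{k,l}|\leq Ca^{k+l+1}(k!\,l!)^{1/n}$ for some $a>0$, and for every $a>0$ if $s(L)<1/n$. Let $\theta_1$ be bounded, $|\theta_n|\leq t_0/2$, and $\theta_j=0$ otherwise. Put $b=(ent_0)^{1/n}$. By Cauchy's inequality the complete and elementary symmetric functions satisfy $|h_k|,|e_k|\leq Cb^kk!^{-1/n}$. Hence
\[
|s_{(k|l)}|=\Big|\sum_{i=0}^l(-1)^ih_{k+1+i}\,e_{l-i}\Big|\leq C(4b)^{k+l+1}(k!\,l!)^{-1/n}.
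\]
Giambelli's formula now gives $|A_\mu s_\mu|\leq d(\mu)!^2\,C^{d(\mu)}(4ab)^{|\mu|}$. A fixed derivative in the variables $\theta_j$ shifts the indices of boundedly many factors $h_k,e_k$ by bounded amounts. It therefore costs only a factor polynomial in $|\mu|$. By \eqref{durfee}, the series \eqref{tau} and all its derivatives converge when $4ab<\frac12$.
\end{proof}

\section{Affine coordinates of an operator with trivial monodromy}\label{s4}
We shall realize the series \eqref{m} by actual solutions, one for each direction in the $x$-plane. Trivial monodromy makes neighbouring solutions exponentially close. This requires control of the coefficients only on a one-dimensional set, and any number of poles may lie off that set.

Fix a small $\eta>0$, depending only on $r$. Put $J=\lceil16\pi/\eta\rceil$ and $\vartheta_j=2\pi j/J$ for $j\in\mathbb Z/J$.

\begin{definition}
A \emph{web of size $R$} consists of piecewise smooth arcs $\gamma_j$ and $\alpha_j$, $j\in\mathbb Z/J$, with the following properties.
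\begin{itemize}
\item The arc $\gamma_j$ starts at $0$ and has length $|\gamma_j|\geq R$. Its tangent makes an angle at most $\eta$ with $e^{i\vartheta_j}$.
\item The arc $\alpha_j$ joins the far ends of $\gamma_j$ and $\gamma_{j+1}$, and has length at most $\eta R$.
\end{itemize}
\end{definition}

Let $D=\operatorname{diag}(1,D')$ be a diagonal matrix whose entries are the distinct $r$-th roots of unity. For $n\geq1$ consider a system
\be\label{sys}
\frac{dY}{dx}=\big(\lambda^nD+Q(x,\lambda)\big)Y,
\ee
where $Q$ is a Laurent polynomial in $\lambda$ of degree less than $n$, with coefficients holomorphic near a web. If we write $Y=y\cdot(1,v)^T$ with $v\in\C^{r-1}$, then $v$ satisfies a Riccati equation. As $D'-1$ is invertible, this equation has a unique formal solution $\sum_{k\geq1}v_k(x)\lambda^{-k}$. The $v_k$ are holomorphic near the web. We use the maximum norm on vectors and the associated norm on matrices.

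\begin{lemma}\label{key}
Let $Z>0$. Suppose that on a web of size $R$,
\[
\|Q(x,\lambda)\|\leq\eta|\lambda|^n\qquad\text{for }|\lambda|\geq Z,
\]
and that \eqref{sys} has trivial monodromy along each loop $\gamma_j\alpha_j\gamma_{j+1}^{-1}$. Then, with $\kappa=\frac12(1-\cos\frac{2\pi}r)$,
\be\label{keyest}
|v_k(0)|\leq Z^k+J\,\Gamma(k/n)\,(\kappa R)^{-k/n},\qquad k\geq1 .
\ee
\end{lemma}
\begin{proof}
Let $S_j$ be the set of $\lambda$ with $|\lambda|\geq Z$ and $|\arg(-\lambda^ne^{i\vartheta_j})|\leq\eta$. It consists of $n$ sectors. The $S_j$ cover $|\lambda|\geq Z$, and consecutive ones overlap. Let $Y_j$ be the solution equal to $(1,0,\dots,0)^T$ at the far end of $\gamma_j$.

\emph{Step 1: one sector.} Take $\lambda\in S_j$, run along $\gamma_j$ towards $0$, and use the parameter $p=|\lambda|^n\times$(arc length). The system becomes
\be\label{resc}
\frac{dY}{dp}=(D+B(p))\,Y,\qquad\|B\|\leq3\eta .
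\ee
Its Riccati equation is $dv/dp=(D'-1)v+F(p,v)$. On the ball $|v|\leq1$, both $|F|$ and the Lipschitz constant of $F$ are at most $12\eta$. The entries of $D'-1$ have real part at most $-2\kappa$. We choose $12\eta\leq\kappa$. Then the solution starting at $v=0$ stays in $|v|\leq\frac12$, and the equation contracts distances in the unit ball at rate $\kappa$.

Thus $Y_j(0)=y_j\cdot(1,V_j)^T$, where $V_j(\lambda)$ is holomorphic on $S_j$ and
\be\label{low}
|V_j|\leq\tfrac12,\qquad|y_j|\geq\exp\big((1-6\eta)|\lambda|^n|\gamma_j|\big).
\ee
The truncation $\sum_{k\leq K}v_k\lambda^{-k}$ solves the Riccati equation in $p$ up to $O(\lambda^{-K-1})$. By the contraction,
\be\label{asym}
V_j(\lambda)=\sum_{k\leq K}v_k(0)\lambda^{-k}+O(\lambda^{-K-1}),\qquad\lambda\to\infty\text{ in }S_j .
\ee

\emph{Step 2: two sectors.} Let $\lambda\in S_j\cap S_{j+1}$. Since the monodromy is trivial, we may compute $Y_{j+1}(0)$ by continuing along $\alpha_j$ and then along $\gamma_j$. At the far end of $\gamma_j$ this gives $|Y_j\wedge Y_{j+1}|\leq\exp(2\eta|\lambda|^nR)$. Along $\gamma_j$ the bivector solves the exterior square of \eqref{resc}. A sum of two distinct entries of $D$ has real part at most $2-2\kappa$, so
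\[
|Y_j(0)\wedge Y_{j+1}(0)|\leq\exp\big((2-2\kappa+C\eta)|\lambda|^n|\gamma_j|\big),
\]
with $C$ depending only on $r$. The components of $y_jy_{j+1}(V_{j+1}-V_j)$ are among the components of this bivector. Moreover $|\gamma_{j+1}|\geq|\gamma_j|\cos\eta-\eta R\geq(1-2\eta)|\gamma_j|$. For small $\eta$, \eqref{low} now yields
\be\label{diff}
|V_{j+1}(\lambda)-V_j(\lambda)|\leq\exp(-\kappa R|\lambda|^n).
\ee

\emph{Step 3: the coefficients.} This is the Ramis--Sibuya argument \cite{Sib}, with the constants kept. Cut the annulus $Z\leq|\lambda|\leq Z'$ along $nJ$ rays lying in the overlaps. Integrate $V_j\lambda^{k-1}d\lambda/2\pi i$ around each piece and add the results, which are all zero. By \eqref{asym}, the contribution of the outer circle tends to $v_k(0)$ as $Z'\to\infty$. The inner circle contributes at most $Z^k$. By \eqref{diff}, each ray contributes at most $\int_0^\infty e^{-\kappa Rt^n}t^{k-1}dt=\frac1n\Gamma(k/n)(\kappa R)^{-k/n}$.
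\end{proof}

\begin{proposition}\label{crit}
Let $L$ be a Picard operator and $\beta\geq1$. Suppose that for all large $R$ there is a web of size $R$ on which $|u_j|\leq CR^{j(\beta-1)}$ for $2\leq j\leq r$. Then $W_L$ is of class $1-1/\beta$.
\end{proposition}
\begin{proof}
For $Y=(\lambda^{-l}\p^ly)_{0\leq l<r}$, the equation $Ly=\lambda^ry$ reads $Y'=(\lambda\Lambda+Q)Y$. Here $\Lambda$ is a cyclic permutation matrix, and the nonzero entries of $Q$ are $-u_j\lambda^{1-j}$. A constant change of basis turns $\Lambda$ into $D$. Lemma \ref{key} applies with $n=1$ and $Z=KR^{\beta-1}$, where $K$ is a large constant. Taking $R=k^{1/\beta}$ for large $k$, we obtain $|v_k(0)|\leq C^kk^{k(1-1/\beta)}$.

The formal solution of the Riccati equation is the line spanned by $(\lambda^{-l}\p^l\psi)_l$. So each $\lambda^{-l}m_l$ is a linear fractional function of the components of $\sum v_k(0)\lambda^{-k}$, and is of class $1-1/\beta$. It remains to apply Lemma \ref{gen}.
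\end{proof}

We need one result from value distribution theory \cite[Cors.\,1 and 2]{Gun}. Let $g\not\equiv0$ be meromorphic of order less than $\beta$, and let $k\geq1$. Then
\be\label{gun}
|g^{(k)}(x)/g(x)|\leq|x|^{k(\beta-1)}
\ee
for large $|x|$ on almost every ray from $0$. The same bound holds on all large circles $|x|=R$, with $R$ outside a set of finite logarithmic measure.

\begin{proof}[Proof of Theorem \ref{main}]
Prop.\,\ref{forward} gives $\omega\leq2\sigma$. For the other inequality let $\omega(L)<\beta<\infty$. Choose a basis $y_1,\dots,y_r$ of solutions of $Ly=0$, and let
\[
g_i=\operatorname{Wr}(y_1,\dots,y_i)/\operatorname{Wr}(y_1,\dots,y_{i-1}).
\]
These functions have order less than $\beta$, and $L=(\p-g_r'/g_r)\cdots(\p-g_1'/g_1)$. Hence $u_j$ is a homogeneous polynomial of weight $j$ in the $g_i^{(k)}/g_i$, where the latter has weight $k$.

By \eqref{gun} we can fix, for each $\vartheta_i$, a ray arbitrarily close to that direction which contains no poles and on which $|u_j|\leq C(1+|x|)^{j(\beta-1)}$. For all large $R$, the same bound holds on some circle of radius between $R$ and $2R$. The rays and the circle form a web of size $R$. Prop.\,\ref{crit} gives $\sigma(L)\leq\beta$, which proves \eqref{mainineq}.

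The map $L\mapsto W_L$ is injective. By Prop.\,\ref{forward}, every point of class $s<1$ containing $1$ comes from a Picard operator of finite order, holomorphic at $0$.
\end{proof}

The same lemma, used in the time variable, gives the converse of Prop.\,\ref{suff}.

\begin{proposition}\label{nec}
Let $n\geq1$ be prime to $r$. If \eqref{flow} has a holomorphic solution near the origin, then $W_L$ is of class $1/n$. In particular, taking $n=1$, every $W_L$ is of class $1$.
\end{proposition}
\begin{proof}
At $x=0$, the equations $Ly=\lambda^ry$ and $\p_ty=(L^{n/r})_+y$ give a system $\p_tY=(\lambda^n\Lambda^n+O(\lambda^{n-1}))Y$. It is holomorphic in a disc around $t=0$. The eigenvalues of $\Lambda^n$ are the distinct $r$-th roots of unity, and the Baker function again gives the formal solution of the Riccati equation. Apply Lemma \ref{key} to a fixed web inside the disc, and conclude as in Prop.\,\ref{crit}.
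\end{proof}

\section{Application to the KdV hierarchy}\label{s5}
When the poles fill a region of the plane, a typical straight ray passes very close to some of them. To prove Thm.\,\ref{kdv} we let the web bend. The construction below is a deterministic relative of the one used in Lipschitz percolation \cite{Lip}.

\begin{lemma}\label{avoid}
Let $0<\delta\leq1$ and $0<\epsilon\leq\delta/20$. Let $\mathcal D$ be a locally finite family of open discs in $\C$. Suppose that for every curve of length at most $1$, the radii of the discs meeting it add up to at most $\epsilon$. Then there is a piecewise linear $\delta$-Lipschitz function $f:\mathbb R\to[0,3\epsilon]$ whose graph meets no disc of $\mathcal D$. If $\mathcal D$ has a real period, then $f$ has the same period.
\end{lemma}
\begin{proof}
To a disc with centre $p+iq$ and radius $t$ attach the function $\xi\mapsto q+2t-\delta|\xi-p|$. The disc lies strictly below its graph. Call the part of this graph in the closed upper half-plane the \emph{roof} of the disc. A \emph{chain} is a sequence of distinct discs $\Delta_1,\dots,\Delta_m$ such that $\Delta_1$ meets the real axis and $\Delta_{j+1}$ meets the roof of $\Delta_j$, say over the point $\xi_j$.

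The heights $H_j=q_j+2t_j$ along a chain are positive. They satisfy
\[
H_1\leq3t_1,\qquad H_{j+1}\leq H_j-\delta|\xi_j-p_j|+3t_{j+1}.
\]
Writing $S=t_1+\dots+t_m$, we get
\be\label{chain}
H_m+\delta\sum_{j<m}|\xi_j-p_j|\leq3S .
\ee
Consecutive centres are at distance at most $2|\xi_j-p_j|+2t_j+2t_{j+1}$. So the polygon through the centres has length at most $10S/\delta$. If $S\leq2\epsilon$, this length is at most $1$, and the hypothesis gives $S\leq\epsilon$. Every radius is at most $\epsilon$. By induction on $m$, every chain therefore has $S\leq\epsilon$, and $H_m\leq3\epsilon$ by \eqref{chain}.

Let $f$ be the maximum of $0$ and the functions attached to all discs which occur in chains. Locally only finitely many of these matter. A disc meeting the graph of $f$ meets the real axis or the roof of such a disc. It then occurs in a chain itself, so it lies strictly below the graph of $f$. This is a contradiction.
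\end{proof}

\begin{proof}[Proof of \eqref{kdvineq}]
The first inequality follows from Prop.\,\ref{forward}. For the second we may assume $\rho<\infty$. Choose $\beta>\beta_0>\max\{1,\rho/2,\ell\}$. For $R\geq1$, both $\log\max_{|x|\leq R}|\tau|$ and the number of zeros of $\tau$ in $|x|\leq R$ are $O(R^{2\beta_0})$, and $P(R)=O(R^{\beta_0})$.

We work on the cylinder $\C/2\pi i\mathbb Z$ with coordinate $\zeta=\log x$. Call a closed disc with centre $\zeta$ and radius $t\in(0,\frac12]$ \emph{heavy} if it contains at least $t^2|x|^{2\beta}$ zeros of $\tau$, counted with multiplicity. A heavy disc has $t\leq C|x|^{\beta_0-\beta}$. Fix a large $R_0$, and let $\mathcal B$ be the set of centres of heavy discs in the region $|x|\geq R_0$.

\emph{Step 1: the potential off $\mathcal B$.} Differentiating the Poisson--Jensen formula twice gives
\[
|u(x)|\leq C|x|^{2\beta_0-2}+\sum_{|a|\leq2|x|}|x-a|^{-2},
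\]
where $a$ runs over the zeros of $\tau$ with multiplicity. Let $|x|\geq R_0$ and $\zeta\notin\mathcal B$. Then no zero lies within distance $|x|^{-\beta}$ of $\zeta$, and fewer than $t^2|x|^{2\beta}$ lie within distance $t\leq\frac12$. Summing over dyadic values of $t$, we find
\be\label{good}
|u(x)|\leq C|x|^{2\beta-2}\log|x| .
\ee

\emph{Step 2: a covering of $\mathcal B$.} A heavy disc contains a zero. Hence each point of $\mathcal B$ is the centre of a heavy disc of radius at least $|x|^{-\beta}$. By Vitali's lemma we can select disjoint discs $\Delta_i$ among these, of radii $t_i$, so that the concentric open discs of radii $6t_i$ cover $\mathcal B$. Let $\mathcal D$ be the family of these larger discs. It is locally finite.

We claim that for any $\epsilon>0$, the family $\mathcal D$ satisfies the hypothesis of Lemma \ref{avoid} once $R_0$ is large. Let $\Gamma$ be a curve of length at most $1$ which meets some disc of $\mathcal D$, and let $R$ be the value of $|x|$ at one of its points. Consider a $\Delta_i$ whose enlargement meets $\Gamma$. Sort the poles in $\Delta_i$ into $O(\log R)$ classes according to the dyadic size of $\nu_a$. As $\Delta_i$ is heavy, there are $\nu\geq1$ and $M$ distinct poles in $\Delta_i$ with $\nu_a\geq\nu$ such that
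\[
M\nu^2\geq c\,t_i^2R^{2\beta}/\log R .
\]

At least $\sqrt M$ of these poles lie on a closed curve of length $Ct_i$. To see this, cut the square around $\Delta_i$ into $\lfloor M^{1/4}\rfloor^2$ equal squares. One of them contains $m=\lceil\sqrt M\rceil$ of the poles. Any $m$ points in a square of side $b$ lie on a closed polygon of length $Cb\sqrt m$, as one sees by sweeping the square in $\lceil\sqrt m\rceil$ strips \cite{Few}. The resulting closed curve carries poles of total weight
\[
\sum\nu_a\geq c\,t_iR^\beta/\sqrt{\log R}.
\]

Join these closed curves to $\Gamma$ by segments, each traversed twice. If $\sum t_i>1$, use only a subfamily whose sum lies between $1$ and $2$. We obtain a curve of bounded length on the cylinder. Its image in the $x$-plane has length at most $CR$ and lies in $|x|\leq CR$. The $\Delta_i$ are disjoint, so no pole is counted twice. Therefore
\[
c\,\min\Big\{1,\sum t_i\Big\}\,\frac{R^\beta}{\sqrt{\log R}}\leq P(CR)\leq CR^{\beta_0}.
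\]
Since $R\geq cR_0$ and $\beta>\beta_0$, the claim follows.

\emph{Step 3: the web.} Lift $\mathcal D$ to the $\zeta$-plane and take $\delta$ and $\epsilon$ much smaller than $\eta$. Apply Lemma \ref{avoid} along each line $\Im\zeta=\vartheta_j$. This gives a curve from $x=0$ to infinity which avoids $\mathcal B$, is straight near $0$, and has tangent close to $e^{i\vartheta_j}$. Perturb it slightly inside $|x|<R_0$ so that it misses the finitely many poles there.

For large $R$, apply the lemma also along the line $\Re\zeta=\log2R$. By periodicity this gives a closed curve, close to the circle $|x|=2R$, which avoids $\mathcal B$. Together these curves form a web of size $R$. By \eqref{good}, $|u|\leq CR^{2\beta-2}\log R$ on this web. Prop.\,\ref{crit}, applied with any exponent larger than $\beta$, gives $\sigma(L)\leq\beta$.
\end{proof}

\begin{example}
Let $u$ be a rational Picard potential which grows like $x^d$, $d\geq0$. Then $\rho=d+2$ and $\ell=0$, so $s(L)=d/(d+2)$. For the Witten--Kontsevich datum $u=x$ we get $\sigma=\frac32$. The eigenfunctions are Airy functions, so $\omega=\sigma$. For the Lam\'e potential $u=-\wp(x+x_0)$ we get $\sigma=1$, while $\omega=2$. So both bounds in \eqref{mainineq} are attained.
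\end{example}

It remains to construct the examples in Thm.\,\ref{kdv}. They are limits of multi-soliton potentials, as in \cite{GKZ}, but with unbounded eigenvalues. A soliton with eigenvalue $\kappa^2$ has a line of poles with spacing $\pi/\kappa$. If it is placed far from the origin, it adds little to the growth of $\tau$, yet it contributes powers of $\kappa$ to the affine coordinates.

\begin{proposition}\label{ex}
Let $1<\sigma\leq\rho\leq2\sigma<\infty$ and $s=1-1/\sigma$. There is a Picard operator $L=\p^2+2(\log\tau)''$ with $\tau$ entire of order $\rho$, such that $W_L$ is of class $s$ and of no smaller class.
\end{proposition}
\begin{proof}
Put $\gamma=\rho-\sigma$. If $\gamma=0$, let $\kappa_j=2^j$. Otherwise let $\kappa_j=j^b$ with $b=(\sigma-1)/\gamma$. Put $c_j=\delta\exp(-\kappa_j^{1/s})$, with $\delta$ so small that $\sum_{j\geq1}c_je^{2\kappa_j}\leq\frac1{10}$. Define
\[
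\tau(x)=\sum_S\tau_S(x),\qquad\tau_S(x)=\prod_{j\in S}c_je^{2\kappa_jx}\prod_{\substack{i,j\in S\\i<j}}\Big(\frac{\kappa_i-\kappa_j}{\kappa_i+\kappa_j}\Big)^2,
\]
where $S$ runs over the finite sets of positive integers.

\emph{The order.} For $|x|\leq R$ we have $|\tau|\leq\prod_j(1+c_je^{2\kappa_jR})$. The factors with $\kappa_j>(4R)^{\sigma-1}$ have a bounded product. There are $O(R^\gamma\log R)$ other factors, each at most $\exp(CR^\sigma)$. So the order is at most $\rho$.

All the terms $\tau_S(R)$ are positive. If $\gamma=0$, a one-element set $S$ gives $\log\tau(R)\geq cR^\sigma$ for large $R$. If $\gamma>0$, take $S=\{1,\dots,M\}$ with $M=\lfloor\epsilon R^\gamma\rfloor$ and $\epsilon\leq1$. Then $\kappa_j^{1/s}\leq\kappa_jR$ for $j\in S$. The function $\log\frac{1+t^b}{1-t^b}$ is increasing and integrable on $(0,1)$, so the second product in $\tau_S$ is at least $e^{-CM^2}$. Hence
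\[
\log\tau(R)\geq M\Big(\frac{RM^b}{b+1}-CM\Big),\qquad RM^b\sim\epsilon^bR^\sigma .
\]
This is at least $cR^\rho$ for large $R$ if $\gamma<\sigma$. If $\gamma=\sigma$, then $b<1$, and the same holds for small $\epsilon$. So the order is $\rho$.

\emph{The upper bound on the class.} First restrict the sums to $S\subset\{1,\dots,N\}$. The $N$-soliton potential has the Baker function $e^{x\lambda}\phi(x,\lambda)$ \cite{SW}, where
\[
\phi(x,\lambda)=\frac1{\tau}\sum_S\tau_S\prod_{j\in S}\frac{\lambda-\kappa_j}{\lambda+\kappa_j}
=1-\sum_j\frac{2\kappa_jc_je^{2\kappa_jx}\,\phi(x,\kappa_j)}{\lambda+\kappa_j}.
\]
The second expression is obtained by computing residues. By the choice of $\delta$, we have $\frac12\leq|\phi(x,\kappa_j)|\leq2$ for $|x|\leq1$. On this disc the coefficient of $\lambda^{-k}$ in $\phi$ is therefore at most
\[
4\sum_jc_je^{2\kappa_j}\kappa_j^k\leq C^{k+1}k!^s .
\]
Hence $m_1=\lambda+(\phi_x/\phi)|_{x=0}$ is of class $s$, uniformly in $N$. Each coefficient of $m_1$ converges as $N\to\infty$, because $\tau$ converges locally uniformly. So $W_L$ is of class $s$, and $L$ is a Picard operator by Prop.\,\ref{forward}.

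\emph{The lower bound on the class.} For finite $N$, letting $x\to-\infty$ shows that the Wronskian of $e^{\mp x\lambda}\phi(x,\mp\lambda)$ equals $2\lambda$. Thus
\[
\frac{2\lambda}{m_1(\lambda)-m_1(-\lambda)}=\phi(0,\lambda)\,\phi(0,-\lambda)=1+\sum_j\frac{4\kappa_j^2c_j\,\phi(0,\kappa_j)^2}{\lambda^2-\kappa_j^2}.
\]
The numbers $\phi(0,\kappa_j)$ are real. So the coefficient of $\lambda^{-2k}$ is at least $c_j\kappa_j^{2k}$ for every $j\leq N$, and this inequality survives the limit. Choose $\kappa_j$ within a bounded factor of $k^s$. The coefficient is then at least $c^k(2k)!^s$. So $m_1$ is of no class smaller than $s$.
\end{proof}

This completes the proof of Thm.\,\ref{kdv}.

\begin{proof}[Proof of Theorem \ref{cauchy}]
By Props.\,\ref{suff} and \ref{nec}, there is a solution meromorphic on $\C^2$ if $\sigma(L)<\frac n{n-1}$, and there is no local solution if $\sigma(L)>\frac n{n-1}$. So (i) follows from \eqref{mainineq}, and (ii) from \eqref{kdvineq}. For (iii), apply Prop.\,\ref{ex} with $\sigma=\frac32$ and with $\sigma=\rho$. The first point is of class $\frac13$ and the second is not.
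\end{proof}

\section{Relation to the $R$-matrices of two-dimensional Frobenius manifolds}\label{s6}
It was shown in \cite{BY} that the Witten--Kontsevich point can be read off from the $R$-matrix of the $A_2$ Frobenius manifold. That paper asks which initial data arise in the same way from other two-dimensional Frobenius manifolds.

Let the grading operator be $\hat\mu=\operatorname{diag}(-\mu,\mu)$ with $\mu\neq0$. Take a point where the operator $\mathcal U$ of multiplication by the Euler field has distinct eigenvalues. The $R$-matrix is determined by $R_0=I$ and $[R_{k+1},\mathcal U]=(k+\hat\mu)R_k$; see \cite{PPZ}. After rescaling the flat coordinates and $z$, the traceless part of $\mathcal U$ is $\frac13\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. The solution is then
\[
R(z)=\sum_{k\geq0}\begin{pmatrix}q_{2k}z^{2k}&-q_{2k+1}z^{2k+1}\\-c_{2k+1}z^{2k+1}&c_{2k}z^{2k}\end{pmatrix},
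\]
where, in terms of rising factorials,
\[
c_k=\Big(-\frac32\Big)^k\frac{(\mu)_k(1-\mu)_k}{k!},\qquad q_k=\Big(-\frac32\Big)^k\frac{(-\mu)_k(1+\mu)_k}{k!}.
\]
Indeed, the recursion reduces to the identities
\be\label{rec}
(\mu-k)\,q_k=(\mu+k)\,c_k=\tfrac13(q_{k+1}-c_{k+1}).
\ee
Following \cite{BY}, put $c(\lambda)=\sum c_k\lambda^{-3k}$ and $q(\lambda)=\sum q_k\lambda^{-3k}$. Let $W_\mu$ be generated over $\C[\lambda^2]$ by $c$ and $\lambda q$.

\begin{proposition}
The initial datum of $W_\mu$ is the solution of
\be\label{p34}
u'''+12uu'=4xu'+8u,\qquad u(0)=u''(0)=0,\quad u'(0)=6\mu .
\ee
It is a Picard potential with $\rho\leq3$.
\end{proposition}
\begin{proof}
Let $\mathcal A=\lambda\p_\lambda-\lambda^3$. By \eqref{rec},
\[
\mathcal Ac=3\mu c-\lambda^2\cdot\lambda q,\qquad\mathcal A(\lambda q)=(1-3\mu)\lambda q-\lambda^4c .
\]
So $\mathcal AW_\mu\subset W_\mu$. Put $B=x\p-(L^{3/2})_+$. The difference $\mathcal A\psi-B\psi$ has the form $e^{x\lambda}O(\lambda^{-1})$ and has Taylor coefficients in $W_\mu$. It vanishes by the uniqueness of the Baker function. Applying $L$ gives $[L,B]=2L$, which is the differential equation in \eqref{p34}.

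For the initial values, compare $m_1=\lambda q/c=\lambda+3\mu\lambda^{-2}+O(\lambda^{-5})$ with the general expansion
\[
\frac{\psi'}\psi=\lambda-\frac u\lambda+\frac{u'}{2\lambda^2}-\frac{u''+2u^2}{4\lambda^3}+\cdots .
\]
Finally, $c$ and $q$ are of class $\frac13$, so Lemma \ref{gen} and Prop.\,\ref{forward} give the last assertion.
\end{proof}

Thus $u=6\mu x+3\mu(1-6\mu)x^4+\cdots$, and the value $\mu=\frac16$ of the $A_2$ manifold gives $u=x$. Equation \eqref{p34} is the classical self-similar reduction of KdV (see \cite{FA,BR}). The function $w=2(u-x)$ satisfies the Painlev\'e XXXIV equation
\[
ww''=\tfrac12w'^2-2w^3-4xw^2-2(1-6\mu)^2 .
\]

\section{Conclusion}\label{s7}
Our results decide exactly when $s(L)<1$, but they do not compute $s(L)$ in every case. For $r=2$ the bounds in \eqref{kdvineq} agree when $\ell\leq\max\{1,\rho/2\}$. When $\ell$ is larger, Prop.\,\ref{ex} shows that $\rho$ does not determine $s(L)$, and we do not know an exact formula in terms of the poles. For $r\geq3$ we have no analogue of Thm.\,\ref{kdv}.

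Thm.\,\ref{cauchy} also leaves open the critical cases, such as $\rho=3$ or $\ell=\frac32$ for the KdV equation. There Prop.\,\ref{crit} still gives a sufficient condition: a Picard potential admits a local holomorphic solution if it is $O(R)$ on some web of each large size $R$, as the Witten--Kontsevich datum is. It would be interesting to know whether this condition is also necessary.

\end{document}
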